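\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ub}{{\underline{u}}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\etb}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\bnab}{\boldsymbol{\nabla}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
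\newcommand{\cK}{\mathcal{K}}
\newcommand{\dual}{{}^{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Trapped surface formation for the Einstein--Maxwell system\\ as a small data problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the scale-critical theorem of An and Athanasiou, by which gravitational and electromagnetic radiation sent in from arbitrarily far away creates a trapped surface. We use an optical function as a conformal factor. In the rescaled spacetime the data are small, both null coordinates have bounded range, and the equations form one symmetric hyperbolic system with polynomial coefficients. Existence then follows from a single energy estimate which treats all unknowns alike. No elliptic estimates, renormalized curvature components or component-dependent weights are needed.
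\end{abstract}

\section{Introduction}

\subsection{Background}

This paper concerns the Einstein--Maxwell equations for a Lorentzian metric $\bg$ and a two-form $\bF$ in four dimensions,
\begin{equation}\label{EM}
\mathrm{Ric}(\bg)=T[\bg,\bF],\qquad d\bF=d{*}\bF=0,\qquad
T[\bg,\bF]_{\mu\nu}=\bF_{\mu\lambda}\bF_\nu{}^{\lambda}-\tfrac14\bg_{\mu\nu}\bF_{\kappa\lambda}\bF^{\kappa\lambda}.
\end{equation}
A closed spacelike surface is \emph{trapped} if both of its future null expansions are negative everywhere. By Penrose's theorem \cite{Pen}, a solution with a noncompact Cauchy hypersurface and a trapped surface is future incomplete. To show that such a surface can form in evolution, one must solve \eqref{EM} without symmetry and far from Minkowski space. This existence statement accounts for nearly all the length of the known proofs.

\subsubsection{The Einstein vacuum case}

The first formation theorem is due to Christodoulou \cite{Chr}, who introduced short pulse data. Klainerman and Rodnianski \cite{KR} shortened the proof in a finite region by means of a parabolic scaling under which most nonlinear terms become small. Reiterer and Trubowitz \cite{RT} gave another proof, using a symmetric hyperbolic frame formalism and an expansion in $1/u$. An and Luk \cite{AL} obtained the first scale-critical criterion. An \cite{An19} carried it to past null infinity with the signature for decay rates that he had introduced in \cite{An12}, and Chen and Klainerman \cite{CK} proved a finite-region version in a geodesic foliation. Recently Carruth \cite{Car} showed that, after a boost and a dilation, Rendall's local theorem \cite{Ren} already produces trapped surfaces in vacuum. His solutions live in a local region of unspecified size and do not reach past null infinity.

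\subsubsection{The Einstein--Maxwell case}

Yu \cite{Yu} treated \eqref{EM} in a finite region. The scale-critical result from past null infinity is due to An and Athanasiou \cite{AA}. In their proof each Ricci coefficient, curvature component and Maxwell component has its own weighted estimate. Since derivatives of $\bF$ appear in the Bianchi equations, they also renormalize two curvature components and gain a derivative for the Ricci coefficients by elliptic theory.

\subsubsection{Other matter models}

Analogous theorems hold for a scalar field \cite{ZHV}, for Yang--Mills fields \cite{AMY} and for a charged scalar field \cite{SW}. These proofs also rest on a hierarchy of weights and on separate top-order estimates for the Ricci coefficients. Shiromizu, Izumi and Yoshida \cite{SIY} derive a flux criterion for general matter, taking existence and the hierarchy as assumptions.

\subsection{Main Results}

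We look for solutions in double null form,
\begin{equation}\label{metric}
\bg=-4\Omega^2\,du\,d\ub+\bgam_{AB}(d\theta^A-\bb^Adu)(d\theta^B-\bb^Bdu),\qquad \theta\in\mathbb S^2 .
\end{equation}
The level sets of $u$ and $\ub$ are the outgoing cones $H_u$ and the incoming cones $\Hb_\ub$, which meet in spheres $S_{u,\ub}$. Data are given on $H_{u_\infty}\cup\Hb_0$, in the gauge $\Omega=1$ on both cones and $\bb=0$ on $\Hb_0$. The free data on $H_{u_\infty}$ are the shear $\hat\chi_0$, which is the trace-free part of $\frac12\partial_\ub\bgam$, and the one-form $(\alpha_{F0})_A=\bF(\partial_A,\partial_\ub)$. They are measured with $\bgam$. We write $\bnab$ and $\bnab_4$ for the induced covariant derivatives along the spheres and along $\partial_\ub$.

The following three theorems are those of \cite{AA}.

\begin{theorem}\label{T1}
For every $\cI>0$ there is $a_0=a_0(\cI)$ with the following property. Let $a>a_0$ and $u_\infty<-a/4$, and take smooth data such that
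\begin{itemize}
\item[(i)] $\displaystyle\sum_{i\le10,\ k\le1}a^{-\frac12}|u_\infty|\,\big\|\bnab_4^k(|u_\infty|\bnab)^i(\hat\chi_0,\alpha_{F0})\big\|_{L^\infty(S_{u_\infty,\ub})}\le\cI$ \ for $0\le\ub\le1$;
\item[(ii)] the data on $\Hb_0$ are Minkowskian.
\end{itemize}
Then \eqref{EM} has a unique smooth solution of the form \eqref{metric} on $\{u_\infty\le u\le-a/4,\ 0\le\ub\le1\}$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose in addition that, on every generator of $H_{u_\infty}$,
\begin{itemize}
\item[(iii)] $\displaystyle\int_0^1|u_\infty|^2\big(|\hat\chi_0|^2+|\alpha_{F0}|^2\big)\,d\ub\ge a$.
\end{itemize}
Then $S_{-a/4,1}$ is trapped.
\end{theorem}

\begin{theorem}\label{T3}
Let $\delta>0$, $a>a_0(\cI)$ and $u_\infty<-\delta a/4$. Assume (ii), and assume (i) for $0\le\ub\le\delta$ with $\delta\bnab_4$ in place of $\bnab_4$. Then there is a unique smooth solution on $\{u_\infty\le u\le-\delta a/4,\ 0\le\ub\le\delta\}$. If also $\int_0^\delta|u_\infty|^2(|\hat\chi_0|^2+|\alpha_{F0}|^2)\,d\ub\ge\delta a$ on every generator, then $S_{-\delta a/4,\delta}$ is trapped.
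\end{theorem}

\begin{remark}
In \cite{AA} the sum in (i) runs over $i\le15$ and $k\le3$. The factor $|u_\infty|$ in front of the norm is missing from the statements in the arXiv version of \cite{AA}, but it is part of the scale-invariant norms in which the data are measured there. It cannot be dropped, since a shear of size $a^{1/2}$ would focus $H_{u_\infty}$ before $\ub=1$. Similarly, the lower bound in Theorem \ref{T3} is printed there as $a$. Scaling gives $\delta a$, which is the weaker assumption for $\delta\le1$.
\end{remark}

\subsection{New Ingredients}

Put $\ve=a^{-1/2}$ and $\tau=a/|u|$. We study $g=\ve^2\tau^2\bg$ and $F=\ve\bF$, for $0<\tau\le4$ and $0\le\ub\le1$.

\begin{enumerate}
\item \emph{The conformal factor $\tau$ is an optical function.} The Hessian of $\tau$ therefore consists of Ricci coefficients of $g$. After these coefficients and the Weyl tensor are divided by $\tau$, the evolution equations contain no negative power of $\tau$ and no $\ve$, and all the data are $O(\ve)$. This replaces the hierarchy of weights.

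\item \emph{One linear system governs all the fields.} We take $DF$ as an unknown. Then $F$, $DF$ and the rescaled Weyl tensor are tensor-valued two-forms obeying Maxwell's equations with quadratic sources. All unknowns are estimated at the same order of differentiability, so neither elliptic estimates nor renormalizations arise.

\item \emph{The energy is localized at unit scale.} The rescaled spheres have radius about $\ve^{-1}$, and global $L^2$ norms would not be small. With local norms, one estimate (Proposition \ref{main}) closes the bootstrap, propagates smoothness and gives the bound needed for trapping. It uses no null structure in the nonlinear terms.
\end{enumerate}

The tools are not new. The rescaled Weyl tensor and the equations of Lemma \ref{cov} are Friedrich's conformal field equations \cite{Fr81} in a particular gauge, and the use of $DF$ as an unknown is also his \cite{Fr91}. These equations were applied to the characteristic problem near null infinity in \cite{CCW,HVZ}. Our null frame is that of Stewart's gauge, as in \cite{ZHV}. The energy identity is the standard one for doubly null systems \cite{CCW}, and uniformly local norms go back to Kato \cite{Kato}. The view of a short pulse as small data comes from \cite{KR,Car}, and the focusing argument of Section \ref{S5} is Christodoulou's \cite{Chr}. Our contribution is to combine them so that the whole scale-critical region is reached in one step. We do not reproduce the sharp bounds on individual components that \cite{AA} obtain along the way, since the theorems do not require them.

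\section{Setting, equations and notations}

\subsection{Double null foliation}

A \emph{data set} is a smooth solution of the characteristic constraint equations on the two initial cones, with $\bgam$ positive definite. Condition (ii) means that on $\Hb_0$:
\begin{itemize}
\item $\bgam=u^2\mathring\gamma$, where $\mathring\gamma$ is the unit round metric;
\item the spheres have zero torsion and outgoing expansion $2/|u|$;
\item all null components of $\bF$ other than $\bF_{A4}$ vanish.
\end{itemize}
We do not need $\hat\chi_0$ or $\alpha_{F0}$ to vanish at $\ub=0$.

The only existence result we quote is local well-posedness. It is due to Rendall \cite{Ren} near the intersection of the cones. Along the whole cones it is due to Luk \cite{Luk} in vacuum, and to Cabet, Chru\'sciel and Tagne Wafo \cite{CCW} for sources obeying wave equations, such as a Maxwell potential in Lorenz gauge. In double null coordinates it reads as follows.

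\begin{theorem}\label{local}
Let a data set for \eqref{EM} without magnetic charge be given on $H_{u_0}\cap\{0\le\ub\le1\}$ and $\Hb_0\cap\{u_0\le u\le u_1\}$, with any smooth positive $\Omega$ and with $\bb=0$ on $\Hb_0$. Then for some $\kappa>0$ there is a unique smooth solution of the form \eqref{metric} on $\{u_0\le u\le u_0+\kappa,\ 0\le\ub\le1\}$ which induces these data.
\end{theorem}

No lower bound on $\kappa$ will be used.

\subsection{The conformal metric}

Since $d\tau=\ve^2\tau^2du$, the rescaled metric is
\[
g=-4\Omega^2\,d\tau\,d\ub+\gamma_{AB}(d\theta^A-b^Ad\tau)(d\theta^B-b^Bd\tau),\qquad \gamma=\ve^2\tau^2\bgam,
\]
where $\tau_\infty:=a/|u_\infty|\le\tau\le4$. We write $H=\{\tau=\tau_\infty\}$ for the initial outgoing cone. On $\Hb_0$ the metric $\gamma$ equals $\gamma_0:=\ve^{-2}\mathring\gamma$. From now on all geometric quantities refer to $(g,F)$, except for the boldface ones and $\hat\chi_0,\alpha_{F0}$.

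Let $D$ be the connection of $g$, let $e_1,e_2$ be a local orthonormal frame on the spheres, and put
\[
e_3=\partial_\tau+b,\qquad e_4=\Omega^{-2}\partial_\ub=-2\operatorname{grad}\tau,\qquad\text{so that } g(e_3,e_4)=-2 .
\]
Tensors tangent to the spheres are called $S$-tensors and are measured with $\gamma$. We write $\nabla,\nabla_3,\nabla_4$ for the projections of $D$ acting on them. The Ricci coefficients $\Gamma=(\chi,\chib,\eta,\etb,\omb)$ are defined by
\begin{equation}\label{table}
\begin{aligned}
D_Ae_4&=\chi_{AB}e_B-\eta_Ae_4, & D_3e_4&=2\eta_Ae_A+2\omb e_4, & D_4e_4&=0,\\
D_Ae_3&=\chib_{AB}e_B+\eta_Ae_3, & D_3e_3&=-2\omb e_3, & D_4e_3&=2\etb_Ae_A,\\
D_Ae_B&=\nabla_Ae_B+\tfrac12\chi_{AB}e_3+\tfrac12\chib_{AB}e_4, & D_3e_A&=\nabla_3e_A+\eta_Ae_3, & D_4e_A&=\nabla_4e_A+\etb_Ae_4 .
\end{aligned}
\end{equation}
The torsion equals $\eta$ here because $e_4$ is a gradient. Computing the brackets of the frame from \eqref{table} gives
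\begin{equation}\label{meq}
e_3\log\Omega=-\omb,\qquad 2\nabla\log\Omega=\eta+\etb,\qquad \partial_\ub\gamma=2\Omega^2\chi,\qquad \partial_\ub b=2\Omega^2(\etb-\eta).
\end{equation}

The \emph{null components} of a spacetime tensor $X$ are the $S$-tensors obtained by putting $e_3$ or $e_4$ in some slots and restricting the others to the spheres. The symbol $*$ between tensors denotes a sum of contractions, with constant coefficients, formed with the metric and the volume form. By \eqref{table}, component by component,
\begin{equation}\label{DX}
D_\mu X=\nabla_\mu X+\Gamma*X,\qquad \mu\in\{1,2,3,4\}.
\end{equation}

\subsection{The equations}

Let $R$ be the curvature tensor of $g$, with $[D_\mu,D_\nu]\xi_\kappa=R_{\mu\nu\kappa\lambda}\xi^\lambda$, and let $T=T[g,F]$. Define
\[
Z_{\mu\nu}=\tau^{-1}D_\mu(e_4)_\nu=-2\tau^{-1}D_\mu D_\nu\tau,\qquad W=\tau^{-1}\mathrm{Weyl}(g),\qquad G_{\mu\nu\lambda}=D_\lambda F_{\mu\nu}.
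\]
The tensor $Z$ is symmetric and $Z_{4\nu}=0$. Writing $z$ for its restriction to the spheres, we have
\begin{equation}\label{GZ}
\chi=\tau z,\qquad \eta_A=\tfrac\tau2Z_{A3},\qquad \omb=-\tfrac\tau4Z_{33}.
\end{equation}
For a symmetric tensor $S$ put $(g\odot S)_{\mu\nu\kappa\lambda}=g_{\mu\kappa}S_{\nu\lambda}+g_{\nu\lambda}S_{\mu\kappa}-g_{\mu\lambda}S_{\nu\kappa}-g_{\nu\kappa}S_{\mu\lambda}$.

\begin{lemma}\label{cov}
We have
\begin{gather}
R=\tau W+\tfrac12\,g\odot(Z+\tau^2T),\label{Riem}\\
D_\mu Z_{\nu\kappa}-D_\nu Z_{\mu\kappa}=\big(W+\tfrac\tau2\,g\odot T\big)_{\mu\nu\kappa4}.\label{Cod}
\end{gather}
Let $X\in\{F,G,W\}$, and let $\dual X$ be its Hodge dual in the first two indices. Then
\begin{equation}\label{Max}
D^\mu X_{\mu\nu\cdots}\ \text{ and }\ D^\mu\,\dual X_{\mu\nu\cdots}\quad\text{have the form}\quad
\begin{cases}0,&X=F,\\ R*F,&X=G,\\ \tau F*G+e_4*F*F,&X=W.\end{cases}
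\end{equation}
\end{lemma}

\begin{proof}
The metric $\tilde g=\tau^{-2}g=\ve^2\bg$ and the form $F$ solve \eqref{EM}. Hence the Schouten tensor of $\tilde g$ is $\tilde S=\frac12\tau^2T$. Let $S$ be that of $g$, so that $R=\tau W+g\odot S$. We use the conformal transformation law of the Schouten tensor and the conformal covariance of the contracted Bianchi identity (see \cite{VK}), which hold for any positive conformal factor:
\[
S=\tilde S-\tau^{-1}D^2\tau+\tfrac12\tau^{-2}g^{-1}(d\tau,d\tau)\,g,\qquad
D^\mu W_{\mu\nu\kappa\lambda}=\tau^{-1}\big(\tilde D_\kappa\tilde S_{\lambda\nu}-\tilde D_\lambda\tilde S_{\kappa\nu}\big).
\]
Since $d\tau$ is null, the first identity gives \eqref{Riem}.

The Ricci identity for $e_4$ reads $D_\mu(\tau Z_{\nu\kappa})-D_\nu(\tau Z_{\mu\kappa})=R_{\mu\nu\kappa4}$. As $D_\mu\tau=-\frac12g_{\mu4}$, the terms in which $\tau$ is differentiated add up to $\frac12(g_{\nu4}Z_{\mu\kappa}-g_{\mu4}Z_{\nu\kappa})$. This equals $\frac12(g\odot Z)_{\mu\nu\kappa4}$, because $Z_{4\nu}=0$, and so it cancels against \eqref{Riem}. Division by $\tau$ gives \eqref{Cod}.

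Maxwell's equations are conformally invariant, which is \eqref{Max} for $F$. Commuting them with $D_\lambda$ gives \eqref{Max} for $G$. The difference $\tilde D-D$ is linear in $\tau^{-1}d\tau$, so the second identity above gives $D^\mu W_{\mu\nu\kappa\lambda}=\tau*DT+e_4*T$, where $T=F*F$ and $DT=F*G$. The left and right duals of $W$ agree, so the divergence of $\dual W$ is the dual of this expression in $\kappa,\lambda$.
\end{proof}

The Ricci identity for $e_3$ and \eqref{table} give the usual structure equations, which do not depend on the field equations:
\begin{align}
\nabla_3\chib_{AB}&=-\chib_{AC}\chib_{CB}-2\omb\,\chib_{AB}-R_{A3B3},\label{s1}\\
\nabla_3\etb_A&=\chib_{AB}(\eta-\etb)_B+\tfrac12R_{A334},\label{s2}\\
\nabla_4\chib_{AB}&=2\nabla_A\etb_B+2\etb_A\etb_B-\chi_{AC}\chib_{CB}+R_{B34A}.\label{s3}
\end{align}

\subsection{Commutation formulae}

By the Gauss equation, the curvature of the projected connection has the form $\cK=R+\Gamma*\Gamma$. Hence, for every $S$-tensor $\psi$,
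\begin{equation}\label{comm}
\begin{aligned}
{}[\nabla_4,\nabla]\psi&=(\eta+\etb)\nabla_4\psi-\chi\cdot\nabla\psi+\cK*\psi, &
[\nabla_3,\nabla]\psi&=-\chib\cdot\nabla\psi+\cK*\psi,\\
[\nabla_3,\nabla_4]\psi&=2(\eta-\etb)\cdot\nabla\psi+2\omb\nabla_4\psi+\cK*\psi, &
[\nabla,\nabla]\psi&=\cK*\psi .
\end{aligned}
\end{equation}

\subsection{The symmetric hyperbolic system}

For $X\in\{F,G,W\}$ put
\[
(\alpha_X)_A=X_{A4\cdots},\qquad(\ab_X)_A=X_{A3\cdots},\qquad\rho_X=\tfrac12X_{34\cdots},\qquad\sigma_X=X_{12\cdots},
\]
where the dots run over all null components in the remaining slots. Our unknown is $U=(P,Q)$, with
\[
P=\big(\chib,\ \etb,\ (\alpha_X,\rho_X,\sigma_X)_{X=F,G,W}\big),\qquad
Q=\big(z,\ Z_{A3},\ Z_{33},\ (\rho_X,\sigma_X,\ab_X)_{X=F,G,W}\big).
\]
The entries $\rho_X,\sigma_X$ are deliberately listed twice.

We write $\cL$ for a linear expression, and $\cN_j$ for a sum of products of \emph{at least two} factors $\nabla^{j_1}U,\nabla^{j_2}U,\dots$ with $j_1+j_2+\dots\le j$. In both cases the contractions use $\gamma$ and its area form, and the coefficients are universal polynomials in $\tau$. By \eqref{GZ} and \eqref{Riem},
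\[
\Gamma=\cL(U),\qquad R=\cL(U)+\cN_0,\qquad\cK=\cL(U)+\cN_0 .
\]

\begin{proposition}\label{system}
There are linear maps $M^A$, built from $\gamma$ and its area form, such that for every $j\ge0$
\begin{equation}\label{sys}
\begin{aligned}
\nabla_3\nabla^jP&=M^A\nabla_A\nabla^jQ+\cL(\nabla^jU)+\cN_j,\\
\nabla_4\nabla^jQ&=(M^A)^t\nabla_A\nabla^jP+\cL(\nabla^jU)+\cN_j .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{DX}, the null components of \eqref{Max} are the flat null Maxwell equations up to terms $\cN_0$. Dropping the subscript $X$, they are
\begin{equation}\label{nullMax}
\begin{aligned}
\nabla_3\alpha&=\nabla\rho+\dual\nabla\sigma+\cN_0, & \nabla_4(\rho,\sigma)&=(\dv\alpha,-\curl\alpha)+\cN_0,\\
\nabla_3(\rho,\sigma)&=(-\dv\ab,-\curl\ab)+\cN_0, & \nabla_4\ab&=-\nabla\rho+\dual\nabla\sigma+\cN_0 .
\end{aligned}
\end{equation}
The operators $\dv$, $\curl$ and the dual on the sphere act on the index $A$ only. In each line the two angular operators have transposed coefficients, because
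\[
\alpha\cdot\nabla\rho+\rho\dv\alpha=\dv(\rho\alpha),\qquad \alpha\cdot\dual\nabla\sigma-\sigma\curl\alpha=-\dv(\sigma\,\dual\alpha).
\]
The remaining entries obey transport equations without angular derivatives. For $\chib$ and $\etb$ these are \eqref{s1} and \eqref{s2}. For $Z$, take $\mu=4$ in \eqref{Cod} and use $D_\nu Z_{4\kappa}=-\tau Z_\nu{}^\lambda Z_{\lambda\kappa}$ to get
\begin{equation}\label{Z4}
D_4Z_{\nu\kappa}=-\tau Z_\nu{}^\lambda Z_{\lambda\kappa}+\big(W+\tfrac\tau2\,g\odot T\big)_{4\nu\kappa4}.
\end{equation}
This proves \eqref{sys} for $j=0$. To pass from $j$ to $j+1$, apply $\nabla$ and use \eqref{comm} and $\nabla\tau=0$. In the commutator term $(\eta+\etb)\nabla_4\nabla^jQ$, substitute the equation of order $j$. Every commutator term is then of type $\cN_{j+1}$.
\end{proof}

We record three more consequences of the equations. Hats denote trace-free parts. First, the angular components of \eqref{Z4} are
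\begin{equation}\label{Ray}
\nabla_4\tr z=-\tau\big(|z|^2+|\alpha_F|^2\big),\qquad W_{A4B4}=-\nabla_4\hat z_{AB}-\tau\tr z\,\hat z_{AB}.
\end{equation}
Second, \eqref{Cod} with indices $(3,A,B)$ gives
\begin{equation}\label{z3}
\nabla_3z_{AB}=\nabla_AZ_{3B}+W_{3AB4}+\cN_0 ,
\end{equation}
and the symmetric trace-free part of $W_{3AB4}$ vanishes, as it does for any Weyl tensor. Third, Maxwell's equations express $D_3\alpha_F$, $D_4\ab_F$ and the null derivatives of $\rho_F,\sigma_F$ through angular derivatives of $F$. Thus
\begin{equation}\label{Gcomp}
G_{A44}=\nabla_4\alpha_F,\qquad G_{A33}=\nabla_3\ab_F+2\omb\,\ab_F,
\end{equation}
and every other component of $G$ has the form $\cL(\nabla F)+\Gamma*F$.

\subsection{Signatures}\label{sig}

The following bookkeeping is used only on the initial cones. It is twice the index $s_2$ of \cite{An12,AA}. Suppose a null component has $e_3$ in $n_3$ slots and $e_4$ in $n_4$ slots. Its \emph{signature} is $n_3-n_4+c$, where $c=0$ for $Z$, $c=1$ for $F$, and $c=2$ for $G,W,R,T$. The coefficients $\chi$, $(\eta,\etb)$ and $(\chib,\omb)$ have signatures $0$, $1$ and $2$. The operators $\nabla_4$, $\nabla$ and $\nabla_3$ raise the signature by $0$, $1$ and $2$, and signatures add in products. The entries of $U$ have signatures between $0$ and $4$. Those of signature $0$ are $z$, $\alpha_F$, $G_{A44}$ and $W_{A4B4}$.

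Spacetime contractions preserve $n_3-n_4$, and one reads off from \eqref{table} that \eqref{DX} is homogeneous. Hence \eqref{GZ}--\eqref{comm} and their null components are homogeneous, with two exceptions. The term $g\odot Z$ in \eqref{Riem} and the term $e_4*F*F$ in \eqref{Max} have signature two less than the left-hand side. In particular, \emph{no factor on the right-hand side of any of these equations has larger signature than the left-hand side.}

\section{The preliminary estimates}

From now on, constants implicit in $\lesssim$ depend only on $\cI$ unless we say otherwise, and $\ve$ is small in terms of $\cI$. No constant depends on $u_\infty$.

\subsection{Estimates for the initial data}

Put $\phi=(\hat z,\alpha_F)$. On $H$, a $\gamma$-unit vector is $\ve|u_\infty|$ times a $\bgam$-unit vector. In orthonormal frames we therefore have $\phi=\ve^2|u_\infty|(\hat\chi_0,\alpha_{F0})$, $\nabla=\ve|u_\infty|\bnab$ and $\nabla_4=\bnab_4$. So hypothesis (i) gives
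\begin{equation}\label{small}
|\nabla_4^k\nabla^i\phi|\le\cI\ve^{1+i}\quad\text{on }H,\qquad i\le10,\ k\le1,
\end{equation}
and hypothesis (iii) becomes
\begin{equation}\label{lower}
\int_0^1|\phi|^2(\tau_\infty,\ub,\theta)\,d\ub\ge\ve^2\qquad\text{for all }\theta .
\end{equation}
Define
\[
\cI_j=\sup_H|\nabla^jU|+\sup_{\Hb_0}|\nabla^jQ| ,
\]
where the second supremum is over the part of $\Hb_0$ on which the solution exists.

\begin{proposition}\label{data}
We have $\cI_0\lesssim\ve$, and $\cI_j\lesssim\ve^2$ for $1\le j\le6$. On $\Hb_0$, $Q$ is independent of $\tau$ and $\tr z=2\ve^2$.
\end{proposition}

\begin{proof}
\emph{The incoming cone.} By (ii) and \eqref{meq}, on $\Hb_0$ we have $\gamma=\gamma_0$, $\nabla_3=\partial_\tau$ and $\tr z=2/(\tau|u|)=2\ve^2$. Moreover, all components of $\Gamma$, $Z$ and $F$ of positive signature vanish. Hence every product of components of $\Gamma,Z,F$ with positive total signature vanishes too. Equations \eqref{nullMax} for $F$, \eqref{Cod} and \eqref{s1} then reduce to
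\[
\nabla_3\alpha_F=0,\quad \nabla_3z_{AB}=W_{3AB4},\quad W_{ABC4}=\nabla_A\hat z_{BC}-\nabla_B\hat z_{AC},\quad W_{3A34}=0,\quad W_{A3B3}=0 .
\]
In the second equation the left-hand side is symmetric and trace-free, so both sides vanish. Thus $\phi$ is independent of $\tau$. The four components of $W$ displayed here determine all those of positive signature. Together with \eqref{Gcomp}, this shows that on $\Hb_0$ every entry of $U$ of positive signature is a constant linear function of $\nabla\phi$. The only other entry of $Q$ is $z=\hat z+\ve^2\gamma_0$. The claims on $\Hb_0$ now follow from \eqref{small} at $\ub=0$.

\emph{The outgoing cone.} Let $Y$ consist of $\tr z$, $G_{A33}$ and the components of $\chib,Z,F,W$ of positive signature. Each of them has a $\nabla_4$ equation, given by \eqref{s3}, \eqref{nullMax} or \eqref{Z4}. For $W$ this uses the symmetry in the two pairs of indices, by which every component except $W_{A4B4}$ is of type $\rho_W$, $\sigma_W$ or $\ab_W$. On $H$ we have $\etb=-\eta$. By \eqref{Ray} and \eqref{Gcomp}, all other entries of $U$ are polynomials in $Y,\nabla Y,\phi,\nabla\phi,\nabla_4\phi$, and these substitutions preserve signature.

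Let $\mathbf Y$ be the list of all $\nabla^iY$ of signature at most $10$, and let $\Phi$ be the list of quantities in \eqref{small}. Commute the $\nabla_4$ equations with $\nabla^i$ by \eqref{comm}, where now $\eta+\etb=0$. By Section \ref{sig}, no factor of signature above $10$ appears. We therefore obtain a closed system of ordinary differential equations along each generator,
\[
\nabla_4\mathbf Y=p(\mathbf Y,\Phi),
\]
where $p$ is a polynomial with bounded coefficients and no constant term. By the first part of the proof, $|\mathbf Y|\lesssim\ve^2$ at $\ub=0$. As long as $|\mathbf Y|\le1$ we have $|\nabla_4\mathbf Y|\lesssim|\mathbf Y|+\ve$. Gr\"onwall's inequality and continuity give $|\mathbf Y|\lesssim\ve$ on $H$.

Now let $\mathbf Y'$ be the part of $\mathbf Y$ with $i\ge1$. In its equations every linear term carries an angular derivative, and the nonlinear terms are $O(\ve^2)$. By \eqref{small} we get $|\nabla_4\mathbf Y'|\lesssim|\mathbf Y'|+\ve^2$, and so $|\mathbf Y'|\lesssim\ve^2$.

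For $j\le6$, the entries of $\nabla^jU$ have signature at most $10$. They are thus polynomials in $\mathbf Y$ and $\Phi$ without constant term, and for $j\ge1$ their linear terms carry an angular derivative. This gives the bounds on $H$.
\end{proof}

\subsection{Setting up the bootstrap argument}

By a \emph{slab} we mean a region $\{\tau_\infty\le\tau\le\tau',\ 0\le\ub\le1\}$, with $\tau'\le4$, on which a smooth solution exists. The bootstrap assumptions on a slab are
\begin{gather}
\tfrac12\le\Omega^2\le2,\qquad\tfrac12\gamma_0\le\gamma\le2\gamma_0,\qquad|b|\le1,\label{B1}\\
|\nabla^jU|\le1\quad\text{for }j\le3.\label{B2}
\end{gather}

\begin{lemma}\label{metriclemma}
If $|U|\lesssim\ve$ on a slab, or on $H$, then $|\Omega-1|+|\gamma-\gamma_0|_{\gamma_0}+|b|\lesssim\ve$ there.
\end{lemma}

\begin{proof}
Use \eqref{meq}. First integrate $e_3\log\Omega=-\omb$ from $H$. Next, for a fixed coordinate vector $\xi$, integrate $|\partial_\ub\log\gamma(\xi,\xi)|\le2\Omega^2|\chi|$ from $\Hb_0$. Finally integrate the equation for $b$ from $\Hb_0$.
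\end{proof}

\subsection{Sobolev embedding}

For $p\in\mathbb S^2$ put $w(\theta)=\exp(-\operatorname{dist}_{\gamma_0}(\theta,p))$. On each sphere $S=S_{\tau,\ub}$ define
\[
\|\psi\|^2=\int_Sw\,|\psi|^2\,dA_\gamma .
\]
All our estimates will be uniform in $p$.

\begin{lemma}\label{sob}
Under \eqref{B1}, the Lipschitz function $w$ satisfies $e_4w=0$, $|\nabla w|+|e_3w|\lesssim w$ and $\int_Sw\,dA_\gamma\lesssim1$. Moreover, for every $S$-tensor $\psi$,
\[
|\psi|(p)\lesssim\|\psi\|+\|\nabla\psi\|+\|\nabla^2\psi\| .
\]
\end{lemma}

\begin{proof}
The first claims follow from $|dw|_{\gamma_0}\le w$, $e_3w=b\cdot\nabla w$ and $\int w\,dA_{\gamma_0}\le2\pi\int_0^\infty se^{-s}ds$. On the $\gamma_0$-unit ball about $p$ we have $w\ge e^{-1}$, and $\gamma$ is uniformly equivalent to the metric of a Euclidean unit disc. On this disc apply $W^{1,4}\subset L^\infty$ to the function $|\psi|$, and then $W^{1,2}\subset L^4$ to $|\psi|$ and $|\nabla\psi|$, using $|\nabla|\psi||\le|\nabla\psi|$.
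\end{proof}

\section{Energy estimates}

\subsection{The main estimate}

\begin{proposition}\label{main}
Let $n\ge6$ and $m\in\{0,1\}$. Suppose that on a slab \eqref{B1} holds and $|\nabla^jU|\le B$ for all $j\le n/2$. Then on this slab
\[
\sum_{j=m}^{n-3}|\nabla^jU|\le C(n,B)\Big(\sum_{j=m}^n\cI_j+m\sup|U|^2\Big).
\]
\end{proposition}

\begin{proof}
In this proof constants depend only on $n$ and $B$. Put $q=m\sup|U|^2$ and $\Lambda=\sum_{j=m}^n\cI_j+q$. For $k\le n$ let $P_k=(\nabla^jP)_{m\le j\le k}$, and define $Q_k$ likewise.

Consider a product in $\cN_j$ with $j\le k$. All its factors but the most differentiated one are bounded by $B$. That factor is an entry of $(P_k,Q_k)$, unless $m=1$ and no factor is differentiated, in which case the product is $O(q)$. So \eqref{sys} gives
\begin{equation}\label{lin}
\big|\nabla_3P_k-M^A\nabla_AQ_k\big|+\big|\nabla_4Q_k-(M^A)^t\nabla_AP_k\big|\lesssim|P_k|+|Q_k|+q .
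\end{equation}
We shall also use the first variation formulae
\begin{equation}\label{var}
\partial_\tau\int_S\psi=\int_S(e_3\psi+\tr\chib\,\psi),\qquad\partial_\ub\int_S\psi=\int_S\Omega^2(e_4\psi+\tr\chi\,\psi).
\end{equation}

\emph{Fluxes.} Let $f=\|\Omega P_n\|^2$ and $h=\|Q_n\|^2$, regarded as functions of $(\tau,\ub)$. By \eqref{meq} and Lemma \ref{sob}, the derivatives of $w\Omega^2$ along $e_3$ and along the spheres are $O(w)$. Hence \eqref{lin} and \eqref{var} give
\[
\partial_\tau f+\partial_\ub h\le2\int_Sw\,\Omega^2\,\nabla_A\langle P_n,M^AQ_n\rangle+C(f+h+q^2)\le C'(f+h+q^2),
\]
where we integrated by parts on $S$. Multiply by $e^{-C'(\tau+\ub)}$ and integrate over $[\tau_\infty,\tau]\times[0,\ub]$. The bulk terms in $f+h$ cancel, and $f\lesssim\Lambda^2$ on $H$ and $h\lesssim\Lambda^2$ on $\Hb_0$. Since $\tau+\ub\le5$, we obtain
\begin{equation}\label{flux}
\int_0^\ub f(\tau,\ub')\,d\ub'+\int_{\tau_\infty}^\tau h(\tau',\ub)\,d\tau'\lesssim\Lambda^2 .
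\end{equation}

\emph{Spheres.} Now use \eqref{lin} with $k=n-1$, and treat the angular derivatives as sources. As $|\nabla P_{n-1}|\le|P_n|$ and $|\nabla Q_{n-1}|\le|Q_n|$, we get
\[
\partial_\tau\|P_{n-1}\|^2\lesssim\|P_{n-1}\|^2+h+q^2,\qquad
\partial_\ub\|Q_{n-1}\|^2\lesssim\|Q_{n-1}\|^2+f+q^2 .
\]
By Gr\"onwall's inequality and \eqref{flux}, $\|P_{n-1}\|+\|Q_{n-1}\|\lesssim\Lambda$ on every sphere and for every $p$. Lemma \ref{sob} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\tau_*\le4$ be the supremum of the heights $\tau'$ of slabs. By Theorem \ref{local}, $\tau_*>\tau_\infty$.

\medskip\noindent\emph{Uniform bounds.} By Proposition \ref{data} and Lemma \ref{metriclemma}, the assumptions \eqref{B1}--\eqref{B2} hold strictly on $H$. On any slab where they hold, Proposition \ref{main} with $n=6$, $B=1$ and $m=0$ gives $|\nabla^jU|\lesssim\ve$ for $j\le3$. Together with Lemma \ref{metriclemma}, this strictly improves them when $\ve$ is small. By continuity they hold for all $\tau<\tau_*$. Applying Proposition \ref{main} once more, with $m=1$, we conclude that
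\begin{equation}\label{final}
|U|+|\Omega-1|+|b|\lesssim\ve,\qquad|\nabla U|\lesssim\ve^2 .
\end{equation}

\medskip\noindent\emph{Smoothness up to $\tau_*$.} In this step ``bounded'' means bounded on $\{\tau<\tau_*\}$, by a constant that may depend on the solution. All the $\cI_j$ are finite. If $\nabla^jU$ is bounded for $j\le k$, where $k\ge3$, then Proposition \ref{main} with $n=2k+1$ bounds it for $j\le2k-2$. Thus all angular derivatives are bounded.

Suppose next that all derivatives of $U$ involving at most $k$ of the operators $\nabla_3,\nabla_4$ are bounded, and consider those involving $k+1$. If a derivative of $P$ contains $\nabla_3$, move this operator inwards by \eqref{comm} and substitute \eqref{sys}. This shows that the derivative is bounded. The same holds for derivatives of $Q$ containing $\nabla_4$. Up to reordering, there remain $\nabla^j\nabla_4^{k+1}P$ and $\nabla^j\nabla_3^{k+1}Q$. By \eqref{sys}, \eqref{comm} and induction on $j$, these obey linear transport equations, along $e_3$ and $e_4$ respectively, with bounded coefficients and sources. Their initial values are tangential derivatives of the data, so they are bounded too.

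By \eqref{meq}, $\nabla\log\Omega$ is linear in $U$, and $\log\Omega$, $b$ and the $S$-tensor $\gamma_0$ obey
\[
\nabla_3\log\Omega=-\omb,\qquad\nabla_4b=\chi*b+2(\etb-\eta),\qquad\nabla_4\gamma_0=\chi*\gamma_0 .
\]
The same argument bounds all their covariant derivatives. These bounds convert covariant derivatives into coordinate derivatives. Hence $(g,F)$ extends smoothly to $\tau=\tau_*$, and by \eqref{B1} the metric is nondegenerate there.

\medskip\noindent\emph{Continuation.} Suppose $\tau_*<4$. Apply Theorem \ref{local} to the data induced on $\{\tau=\tau_*\}$ and the given data on $\Hb_0$. The new solution joins the old one smoothly, because the transport equations just used determine all transversal derivatives on $\{\tau=\tau_*\}$ from these data. This contradicts the definition of $\tau_*$. So the solution exists up to and including $\tau=4$, that is, $u=-a/4$, and \eqref{final} holds throughout.

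Finally, the set of $\tau'$ up to which two solutions agree is closed, and it is open by Theorem \ref{local}. This proves uniqueness. \qed

\section{The formation of trapped surfaces}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the first equation of \eqref{nullMax} for $F$, and the symmetric trace-free part of \eqref{z3}. With \eqref{final} they give
\[
|\nabla_3\phi|\lesssim|\nabla U|+|U|^2\lesssim\ve^2 .
\]
Since $\partial_\tau=e_3-b$, it follows that $\big|\partial_\tau|\phi|^2\big|\le2|\phi|\big(|\nabla_3\phi|+|b||\nabla\phi|\big)\lesssim\ve^3$. By \eqref{lower},
\[
\int_0^1|\phi|^2(4,\ub,\theta)\,d\ub\ge\ve^2-C\ve^3\qquad\text{for all }\theta .
\]
The Raychaudhuri equation \eqref{Ray} implies $\partial_\ub\tr z\le-\tau\Omega^2|\phi|^2$, and $\tr z=2\ve^2$ on $\Hb_0$. Therefore
\[
\tr z(4,1,\theta)\le2\ve^2-4(1-C\ve)(\ve^2-C\ve^3)<0
\]
for small $\ve$. The physical metric on the spheres is $\bgam=\ve^{-2}\tau^{-2}\gamma$, and $e_4\tau=0$, $e_3\tau=1$. The physical expansions along the future null normals $e_4$ and $e_3$ are thus $\tau\tr z$ and $\tr\chib-2/\tau$. At $(\tau,\ub)=(4,1)$ the first is negative, and the second is at most $C\ve-\frac12<0$. Hence $S_{-a/4,1}$ is trapped.
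\end{proof}

\section{A Scaling Argument}

\begin{proof}[Proof of Theorem \ref{T3}]
The system \eqref{EM} and the form \eqref{metric} are invariant under
\[
(\bg,\bF,u,\ub)\longmapsto(\delta^{-2}\bg,\ \delta^{-1}\bF,\ \delta^{-1}u,\ \delta^{-1}\ub).
\]
This map preserves Minkowskian data, the operator $|u_\infty|\bnab$, and the orthonormal components of $|u_\infty|(\hat\chi_0,\alpha_{F0})$. It turns $\delta\bnab_4$ into $\bnab_4$ and $\delta^{-1}\int_0^\delta d\ub$ into $\int_0^1d\ub$. The hypotheses of Theorem \ref{T3} thus become (i)--(iii). Apply Theorems \ref{T1} and \ref{T2} and scale back, which does not change the signs of the expansions.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An12} X. An, \emph{Formation of trapped surfaces from past null infinity}, arXiv:1207.5271.

\bibitem{An19} X. An, \emph{A scale-critical trapped surface formation criterion: a new proof via signature for decay rates}, Ann. PDE 8 (2022); arXiv:1903.02967.

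\bibitem{AA} X. An and N. Athanasiou, \emph{A scale-critical trapped surface formation criterion for the Einstein--Maxwell system}, J. Math. Pures Appl. (2022); arXiv:2005.12699.

\bibitem{AL} X. An and J. Luk, \emph{Trapped surfaces in vacuum arising dynamically from mild incoming radiation}, Adv. Theor. Math. Phys. 21 (2017); arXiv:1409.6270.

\bibitem{AMY} N. Athanasiou, P. Mondal and S.-T. Yau, \emph{Formation of trapped surfaces in the Einstein--Yang--Mills system}, arXiv:2302.06915.

\bibitem{CCW} A. Cabet, P. T. Chru\'sciel and R. Tagne Wafo, \emph{On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations}, Dissertationes Math. 515 (2016); arXiv:1406.3009.

\bibitem{Car} N. T. Carruth, \emph{Trapped surface formation via radial boosts}, arXiv:2608.11706.

\bibitem{CK} X. Chen and S. Klainerman, \emph{Formation of trapped surfaces in geodesic foliation}, arXiv:2409.14582.

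\bibitem{Chr} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, European Mathematical Society, 2009.

\bibitem{Fr81} H. Friedrich, \emph{On the regular and the asymptotic characteristic initial value problem for Einstein's vacuum field equations}, Proc. Roy. Soc. London A 375 (1981).

\bibitem{Fr91} H. Friedrich, \emph{On the global existence and the asymptotic behavior of solutions to the Einstein--Maxwell--Yang--Mills equations}, J. Differential Geom. 34 (1991).

\bibitem{HVZ} D. Hilditch, J. A. Valiente Kroon and P. Zhao, \emph{Improved existence for the characteristic initial value problem with the conformal Einstein field equations}, arXiv:2006.13757.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975).

\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{On the formation of trapped surfaces}, Acta Math. 208 (2012).

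\bibitem{Luk} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, Int. Math. Res. Not. (2012); arXiv:1107.0898.

\bibitem{Pen} R. Penrose, \emph{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. 14 (1965).

\bibitem{RT} M. Reiterer and E. Trubowitz, \emph{Strongly focused gravitational waves}, Comm. Math. Phys. 307 (2011); arXiv:0906.3812.

\bibitem{Ren} A. D. Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. Roy. Soc. London A 427 (1990).

\bibitem{SW} D. Shen and J. Wan, \emph{Formation of trapped surfaces for the Einstein--Maxwell--charged scalar field system}, arXiv:2504.19976.

\bibitem{SIY} T. Shiromizu, K. Izumi and D. Yoshida, \emph{A simple flux criterion for trapped surface formation by short pulses of gravitational radiation and matter}, arXiv:2611.02569.

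\bibitem{VK} J. A. Valiente Kroon, \emph{Conformal Methods in General Relativity}, Cambridge University Press, 2016.

\bibitem{Yu} P. Yu, \emph{Dynamical formation of black holes due to the condensation of matter field}, arXiv:1105.5898.

\bibitem{ZHV} P. Zhao, D. Hilditch and J. A. Valiente Kroon, \emph{Trapped surface formation for the Einstein-scalar system}, arXiv:2304.01695.
\end{thebibliography}

\end{document}
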